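\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\L{\mathscr{L}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\F{\mathscr{F}}
\def\K{\mathscr{K}}
\def\P{\mathscr{P}}
\def\U{\mathscr{U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\clco}{\overline{co}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Range Spaces of the Generalized Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the Banach spaces $Y$ for which $Y$-valued locally
Lipschitz functions have a generalized Jacobian made of operators into $Y$.
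P\'ales and Zeidan constructed one when $Y$ is a dual space with the
Radon--Nikod\'ym property. We prove that a generalized Jacobian with nonempty
bounded convex values, a closed graph, a mean-value theorem, and the sum and
chain rules exists if and only if $Y$ is $1$-complemented in its bidual under
some equivalent norm. In particular, one exists for $L^1$, and none exists for
$c_0$ or $C[0,1]$. The construction is compact-valued and upper semicontinuous
in a topology induced by the projection. The range spaces for a weaker and for
a stronger list of requirements are also determined.
\end{abstract}

\maketitle

\section{\bf Introduction}

A basic task of nonsmooth analysis is to attach to a locally Lipschitz function
$f$, acting between normed spaces $X$ and $Y$, a set of operators
$\partial f(p)\subseteq\L(X,Y)$ that can take the place of its derivative at $p$.
In finite dimensions this is done by Clarke's {\it generalized Jacobian}
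\cite{Cla83}, the convex hull of the limits of derivatives at nearby points.
Thibault \cite{Thi82} treated separable Banach spaces with $Y$ reflexive, and
P\'ales and Zeidan \cite{PZ07a} treated arbitrary $X$ with $Y$ finite dimensional.

In \cite{PZ07b}, P\'ales and Zeidan allowed $Y$ to be any {\it dual space with the
Radon--Nikod\'ym property}. For a finite dimensional subspace $L\subseteq X$, let
$\Omega_L(f)$ be the set of points at which the derivative $D_Lf$ of $f$ along $L$
exists. Their Jacobian consists of the operators $A\in\L(X,Y)$ such that
\begin{equation}\label{PZ}
 A|_L\in\bigcap_{\delta>0}\clco\big\{D_Lf(x): x\in\Omega_L(f),\ \|x-p\|<\delta\big\}
 \qquad\text{for every }L.
\end{equation}
The closure refers to the $w^*$-operator topology, which they call $\beta$. They
established nonemptiness, $\beta$-compactness, $\beta$-upper semicontinuity, a
mean-value theorem, chain and sum rules, and results on continuous selections.
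The core of this set is studied, under the same hypothesis, in \cite{PZ09}.

Arbitrary ranges were reached later by changing the space of operators. The
co-Jacobian of \cite{PZ10} lies in $\L(Y^*,X^*)$, and the $V$-Jacobian of
\cite{PZ11}, where $V\subseteq Y^*$, lies in $\L(X,V^*)$. The removal of the
Radon--Nikod\'ym property for dual ranges, and a calculus with values in
$Y^{**}$, are thus due to these papers. Their operators, however, need not take
values in $Y$ when $Y$ is not a dual space. The pseudo-Jacobians of \cite{JLM} do
lie in $\L(X,Y)$ for every $Y$, but they are upper estimates: any superset of a
pseudo-Jacobian is again one.

Our aim is to find the exact hypothesis on $Y$. We shall show in
Theorem~\ref{Tmain} that {\it a generalized Jacobian in $\L(X,Y)$ with nonempty
bounded convex values, a closed graph, a mean-value theorem and the calculus
rules exists if and only if, for some equivalent norm, there is a projection of
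norm one from $Y^{**}$ onto $Y$.} This class contains $L^1[0,1]$, which fails the
Radon--Nikod\'ym property and is not isomorphic to a dual space. It also contains
all preduals of von Neumann algebras and all weakly sequentially complete Banach
lattices. The necessity does not depend on how the Jacobian is constructed.

Three difficulties arise. First, a projection $P:Y^{**}\to Y$ has in general no
$w^*$-continuity, so composing it with a $Y^{**}$-valued Jacobian gives no control
on limits. We therefore build a topology out of $P$ itself. Second, this
composition can vanish identically for a nonconstant function
(Example~\ref{Ex}), and then the mean-value theorem fails. This is repaired by
using rank one perturbations of $P$ as well. Third, for the converse, both a
projection and a new norm must be extracted from an abstract Jacobian. We obtain
them by gluing many functions into a single one and applying Zorn's lemma.

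Several tools are borrowed. Averaging a Lipschitz function and then projecting
from the bidual goes back to Lindenstrauss \cite{Lin64}. Smooth approximations
underlie Warga's derivate containers \cite{War76}, and the support function of
Clarke's Jacobian was expressed through divergences by Imbert \cite{Imb02}. Local
reflexivity was used to obtain projections from vector-valued invariant means in
\cite{Bus02}, \cite{Kan17} and \cite{GK}, and we use it in a similar way.

Section 2 introduces the $\beta$-topology of a projection. In Section 3 the
generalized Jacobian is defined, its basic properties are proved, and it is
compared with \eqref{PZ}. Sections 4, 5 and 6 contain the mean-value theorem, the
chain and sum rules, and the rule for continuous selections. The range spaces are
characterized in Section 7. There we also show that weakening the closed graph
property leads exactly to the spaces complemented in their biduals, whereas
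compactness in a Hausdorff locally convex topology leads exactly to the spaces
isomorphic to dual spaces.

\section{\bf The $\beta$-topology of a projection}

All spaces are real, $X$ and $Z$ are normed spaces, and $Y\subseteq Y^{**}$ is a
Banach space. We write $B_X$ for the closed unit ball of $X$ and $\Lambda(X)$ for
the family of its finite dimensional subspaces. The closed unit ball of a space
of operators is denoted by $\mathbb B$. Unless another topology is named,
pointwise convergence of operators refers to the norm of the range.

In Sections 2--6 we fix a projection $P:Y^{**}\to Y$ with $\|P\|\le1$ and a linear
subspace $V\subseteq Y^*$. Let $\P$ be the family of the operators
\begin{equation}\label{Q}
 Q_{v,y}z:=Pz+\langle z-Pz,v\rangle\,y\qquad(z\in Y^{**}),
\end{equation}
where $v\in B_V$ and $y\in B_Y$. They are projections onto $Y$, and
$\lambda:=\sup_{Q\in\P}\|Q\|\le3$. Taking $\|v\|=1$ and letting $v(y)\to1$, we get
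\begin{equation}\label{Qv}
 \sup_{Q\in\P}v(Qz)\ge\langle z,v\rangle\qquad(z\in Y^{**},\ v\in V).
\end{equation}
The main choice is $V=Y^*$. Another one is the {\it dual case}, in which $Y=V^*$
and $Pz=z|_V$. Then $\P=\{P\}$.

For a bounded family $(y_i)_{i\in I}$ in $Y$ and an ultrafilter $\U$ on $I$, put
\[
 \Lim y_i:=P\big(w^*\text{-}\lim\nolimits_{\U}y_i\big),
\]
the inner limit being taken in $Y^{**}$. It suffices that the family be defined and
bounded on a member of $\U$. This operation is linear, and it agrees with the weak
limit along $\U$ when that exists in $Y$. Moreover,
$\|\Lim y_i\|\le\lim_\U\|y_i\|$, and $\Lim t_iy_i=(\lim_\U t_i)\Lim y_i$ for
bounded scalars $t_i$. For a bounded family in $\L(X,Y)$, we set
$(\Lim A_i)h:=\Lim A_ih$.

A set $\F\subseteq\L(X,Y)$ is called {\it $\beta$-closed} if it contains
$\Lim A_i$ for every bounded family $(A_i)$ in $\F$ and every ultrafilter.
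Intersections and finite unions of such sets are $\beta$-closed, so we obtain a
topology $\beta$. Points and closed balls are $\beta$-closed. A bounded family
$\beta$-converges along $\U$ to $\Lim A_i$, hence {\it bounded $\beta$-closed sets
are $\beta$-compact}. Here compactness does not include the Hausdorff property.
Bounded $\beta$-closed sets are also closed under pointwise convergence of nets.
In particular, for such a set $\F$ and for $A\in\L(X,Y)$,
\begin{equation}\label{fin}
 A|_L\in\F|_L\ \text{ for all }L\in\Lambda(X)\quad\Longrightarrow\quad A\in\F.
\end{equation}
In the dual case $\Lim$ is the $w^*$-limit in $Y$, so on bounded sets $\beta$ is the
$w^*$-operator topology used in \cite{PZ07b}.

\begin{lemma}\label{Lclosed}
Let $T_j\in\L(Z,X_j)$ for $j=1,\dots,m$, and let $\Sigma\subseteq\R^m$ be compact.
For bounded $\beta$-closed sets $\F_j\subseteq\L(X_j,Y)$, the set
\[
 \Phi(\F_1,\dots,\F_m):=\Big\{\sum_{j=1}^m t_jA_jT_j:\ t\in\Sigma,\ A_j\in\F_j\Big\}
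\]
is $\beta$-closed. If $(\F_j^n)_{n\in\N}$ are decreasing sequences of such sets, then
\[
 \bigcap_n\Phi(\F_1^n,\dots,\F_m^n)=\Phi\Big(\bigcap_n\F_1^n,\dots,\bigcap_n\F_m^n\Big).
\]
\end{lemma}

\begin{proof}
Both assertions follow from the identity
\[
 \Lim\sum_jt_j^iA_j^iT_j=\sum_j(\lim\nolimits_\U t_j^i)(\Lim A_j^i)T_j .
\]
For the second one, represent an element of the left hand side once for each $n$,
and use a free ultrafilter on $\N$.
\end{proof}

The lemma applies to sums, to restrictions to subspaces, and to convex hulls of
finite unions of nonempty convex sets.

For a nonempty bounded set $\B\subseteq\L(X,Y^{**})$, let $[\B]$ denote the smallest
convex $\beta$-closed subset of $\L(X,Y)$ that contains
$\P\circ\B=\{QB:Q\in\P,\ B\in\B\}$.

\begin{lemma}\label{Lhull}
We have $[r\mathbb B]\subseteq\lambda r\mathbb B$, and $[\{A\}]=\{A\}$ for
$A\in\L(X,Y)$. Furthermore, for $T\in\L(Z,X)$,
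\[
 [\B\circ T]=[\B]\circ T,\qquad [\B_1+\B_2]\subseteq[\B_1]+[\B_2],\qquad
 \Big[\co\bigcup_{j=1}^m\B_j\Big]\subseteq\co\bigcup_{j=1}^m[\B_j].
\]
\end{lemma}

\begin{proof}
Each right hand side is convex, is $\beta$-closed (by Lemma~\ref{Lclosed} in the
last three cases), and contains the generators of the left hand side. This gives
the inclusions from left to right. The set $\{A:AT\in[\B\circ T]\}$ is convex and
$\beta$-closed and contains $\P\circ\B$, whence $[\B]\circ T\subseteq[\B\circ T]$.
\end{proof}

\section{\bf The generalized Jacobian}

Let $L\in\Lambda(X)$ carry a Lebesgue measure. A {\it weight} on $L$ is a smooth,
compactly supported function $\rho\ge0$ with integral one. Let $f:U\to Y$ be
Lipschitz on an open set $U\subseteq X$. If $x+\supp\rho\subseteq U$, the
{\it averaged derivative} $D_\rho f(x)\in\L(L,Y)$ is defined by
\[
 D_\rho f(x)h:=-\int_L\big(D\rho(u)h\big)f(x+u)\,du\qquad(h\in L).
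\]
It is continuous in $x$, and in $f$ for uniform convergence on $x+\supp\rho$. For
affine $f$ it equals $Df|_L$. We equip $\L(L,Y^{**})$ with the topology of pointwise
$w^*$-convergence, and denote by $\Delta_Lf(U)$ the closed convex hull, in this
space, of all these averaged derivatives. For $L=\{0\}$ this set is $\{0\}$.

The continuous linear functionals on $\L(L,Y^{**})$ are the finite sums
$\omega(B)=\sum_k\langle Bh_k,y_k^*\rangle$ with $h_k\in L$ and $y_k^*\in Y^*$. We
call them {\it tests}. By Rademacher's theorem, the sum of directional derivatives
\[
 f_\omega(x):=\sum_k(y_k^*\circ f)'(x;h_k)
\]
exists almost everywhere in $U$ on each coset of $L$. Integration by parts gives
\begin{equation}\label{parts}
 \omega\big(D_\rho f(x)\big)=\int_Lf_\omega(x+u)\rho(u)\,du .
\end{equation}
Consequently, $\Delta_Lf(U)$ is bounded by the Lipschitz constant of $f$ and is
compact. Moreover, for every $s\in\R$,
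\begin{equation}\label{supp}
 \max_{\Delta_Lf(U)}\omega\le s\quad\Longleftrightarrow\quad
 f_\omega\le s\ \text{ a.e. on }U\cap(x+L)\text{ for every }x\in X.
\end{equation}

Fix a weight $\eta$ on $L$, and set $\eta_t(u):=t^{-\dim L}\eta(u/t)$. The number
$c_L:=\int_L\|u\|\,\|D\eta_t(u)\|\,du$ does not depend on $t>0$, and
\begin{equation}\label{small}
 \|f(x+u)\|\le\eps\|u\|\ \text{ on }\supp\eta_t\quad\Longrightarrow\quad
 \|D_{\eta_t}f(x)\|\le c_L\eps .
\end{equation}

A function $f$, Lipschitz near $p$, is called {\it strictly differentiable} at $p$
if there is $Df(p)\in\L(X,Y)$ such that, for each $h\in X$,
$(f(x+th)-f(x))/t\to Df(p)h$ as $x\to p$ and $t\to0^+$.

\begin{lemma}\label{Lav}
Let $f:U\to Y$ be Lipschitz and let $L,M\in\Lambda(X)$.
\begin{enumerate}
\item[(a)] If $L\subseteq M$, then $\Delta_Mf(U)|_L=\Delta_Lf(U)$.
\item[(b)] Let $E$ be finite dimensional, $T\in\L(E,M)$ and $a(u)=x+Tu$. If $\rho$ is
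a weight on $E$ with $a(\supp\rho)\subseteq U$, then
$D_\rho(f\circ a)(0)\in\Delta_Mf(U)\circ T$.
\item[(c)] If $x\in U\cap\Omega_L(f)$, then $D_{\eta_t}f(x)\to D_Lf(x)$ in norm as
$t\to0^+$.
\item[(d)] If $f$ is strictly differentiable at $p$ and $\eps>0$, then
$\Delta_Lf(U')\subseteq Df(p)|_L+\eps\mathbb B$ for some neighborhood $U'$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both sets are compact and convex, so it is enough to compare them on a test
$\omega$ with $h_k\in L$. If $f_\omega\le s$ a.e.\ on the cosets of $L$, then the same
holds on the cosets of $M$ by Fubini's theorem. Conversely, suppose that it holds
on the cosets of $M$, and let $\rho$ be a weight on $L$ with
$x+\supp\rho\subseteq U$. By Fubini's theorem and \eqref{parts},
$\omega(D_\rho f(x+w))\le s$ for almost all small $w\in M$. By continuity this is
true for $w=0$. Now apply \eqref{supp}.

(b) By (a), we may assume that $M=T(E)$. Given a test $\omega$ on $\L(E,Y^{**})$,
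put $\omega'(B):=\omega(BT)$. Then $(f\circ a)_\omega=f_{\omega'}\circ a$, and
preimages of null sets under the surjection $T$ are null. By \eqref{parts} and
\eqref{supp}, $\omega(D_\rho(f\circ a)(0))\le\max_{\Delta_Mf(U)}\omega'$. The
assertion follows by separation.

(c) As $f$ is Lipschitz and $\dim L<\infty$, we have
$f(x+u)-f(x)-D_Lf(x)u=o(\|u\|)$ on $L$. Apply \eqref{small} to this remainder.

(d) Let $\eps'>0$. Near $p$ we have
$|(y^*\circ f)'(x;h)-y^*(Df(p)h)|\le\eps'\|y^*\|$ for all $y^*$ and all $h$ in a
fixed basis of $L$, whenever the derivative exists. Apply \eqref{parts}.
\end{proof}

Now let $f$ be Lipschitz near $p$, and let $\ell_f(p)$ be the infimum of its
Lipschitz constants on neighborhoods of $p$. We define the {\it $L$-Jacobian} and
the {\it generalized Jacobian} by
\begin{align*}
 \partial_Lf(p)&:=\bigcap_U\,[\Delta_Lf(U)],\\
 \partial f(p)&:=\big\{A\in\L(X,Y): A|_L\in\partial_Lf(p)\text{ for all }L\in\Lambda(X)\big\},
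\end{align*}
where $U$ runs over the small open balls centered at $p$. The passage from
$\partial_Lf$ to $\partial f$ is that of \cite{PZ07a} and \cite{PZ07b}.

\begin{theorem}\label{Tbasic}
Let $f$ be Lipschitz near $p$.
\begin{enumerate}
\item[(a)] $\partial f(p)|_L=\partial_Lf(p)$ for every $L\in\Lambda(X)$.
\item[(b)] $\partial f(p)$ is a nonempty, convex, $\beta$-closed and $\beta$-compact
subset of $\lambda\ell_f(p)\mathbb B$.
\item[(c)] $\partial f$ is $\beta$-upper semicontinuous at $p$. If $(x_i,A_i)$ is a
net with $A_i\in\partial f(x_i)$, $x_i\to p$, and $A_ih\to Ah$ weakly for each $h$,
then $A\in\partial f(p)$.
\item[(d)] If $f$ is G\^ateaux differentiable at $p$, then $Df(p)\in\partial f(p)$.
If $f$ is strictly differentiable at $p$, then $\partial f(p)=\{Df(p)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By compactness, $\partial_Lf(p)$ is nonempty. It is convex and $\beta$-closed, and it
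lies in $\lambda\ell_f(p)\mathbb B$. Lemmas \ref{Lav}(a), \ref{Lhull} and
\ref{Lclosed} give $\partial_Mf(p)|_L=\partial_Lf(p)$ whenever $L\subseteq M$.

Let $A_0\in\partial_Lf(p)$. For each $M\in\Lambda(X)$ containing $L$, choose an
extension $A_M\in\partial_Mf(p)$ of $A_0$. Take an ultrafilter containing the tails
of this directed family of subspaces, and put $Ah:=\Lim A_Mh$. Then $A\in\L(X,Y)$
extends $A_0$. For each $K\in\Lambda(X)$, we have
$A|_K=\Lim A_M|_K\in\partial_Kf(p)$. This proves (a), and (b) follows.

Suppose that $x_i\to p$ along an ultrafilter and $A_i\in\partial f(x_i)$. If
$x_i\in U$, then $A_i|_L\in[\Delta_Lf(U)]$. Hence $\Lim A_i\in\partial f(p)$. This
gives the second part of (c). If the first part failed, there would be a
$\beta$-open set $O\supseteq\partial f(p)$, points $x_n\to p$ and operators
$A_n\in\partial f(x_n)\setminus O$. Along a free ultrafilter we would get
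$\Lim A_n\in\partial f(p)\setminus O$, which is impossible.

Finally, (d) follows from Lemma~\ref{Lav}(c),(d) and Lemma~\ref{Lhull}.
\end{proof}

The next result shows that the construction extends the known ones.

\begin{proposition}\label{Pold}
In the dual case, if $Y$ has the Radon--Nikod\'ym property, then $\partial f(p)$ is
the set defined by \eqref{PZ}. For arbitrary $P$ and $V$, the same is true if $f$
takes its values in a finite dimensional subspace $Y_0$, with \eqref{PZ} computed
in $\L(L,Y_0)$.
\end{proposition}

\begin{proof}
In both situations $D_Lf$ exists a.e.\ on each coset of $L$
\cite[Prop.~6.41]{BL00}. By \eqref{parts},
$D_\rho f(x)=\int_LD_Lf(x+u)\rho(u)\,du$. Together with Lemma~\ref{Lav}(c), this
shows that the averaged derivatives over $U$ and the derivatives $D_Lf(x)$,
$x\in U\cap\Omega_L(f)$, have the same norm closed convex hull. In the first
situation $P$ is $w^*$-continuous, so $[\Delta_Lf(U)]=P\circ\Delta_Lf(U)$ is the
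$w^*$-operator closure of this hull. In the second one the hull is norm compact,
so it equals both $\Delta_Lf(U)$ and $[\Delta_Lf(U)]$.
\end{proof}

\section{\bf The mean-value theorem}

For a real-valued locally Lipschitz function $\varphi$, Clarke's generalized
directional derivative is
$\varphi^\circ(p,h):=\limsup_{x\to p,\,t\to0^+}(\varphi(x+th)-\varphi(x))/t$.

\begin{theorem}\label{Tmv}
If $f$ is Lipschitz near $p$, then
\begin{equation}\label{pre}
 (v\circ f)^\circ(p,h)\le\sup_{A\in\partial f(p)}v(Ah)\qquad(v\in V,\ h\in X).
\end{equation}
If $f$ is locally Lipschitz on an open set containing the segment $[a,b]$, then
\begin{equation}\label{mv}
 f(b)-f(a)\in\clco\bigcup_{x\in[a,b]}\partial f(x)(b-a),
\end{equation}
with closure in the topology $\sigma(Y,V)$. For $V=Y^*$ this is the norm closure.
\end{theorem}

\begin{proof}
Let $L=\R h$. By \eqref{supp} and the fundamental theorem of calculus, the compact
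sets
\[
 \big\{B\in\Delta_Lf(U):\langle Bh,v\rangle\ge(v\circ f)^\circ(p,h)\big\}
\]
are nonempty. They decrease with $U$, so they have a common element $B$. Then
$QB\in\partial_Lf(p)=\partial f(p)|_L$ for all $Q\in\P$, and \eqref{Qv} gives
\eqref{pre}. Integrating along $[a,b]$, we obtain
\[
 v\big(f(b)-f(a)\big)\le\sup_{x\in[a,b]}(v\circ f)^\circ(x,b-a)\qquad(v\in V).
\]
Now \eqref{mv} follows from \eqref{pre} by separation.
\end{proof}

\begin{example}\label{Ex}
Let $Y=L^1[0,1]$, and let $P$ assign to a finitely additive measure in $Y^{**}$ its
countably additive part. Let $f(t)$ be the indicator function of $[0,t]$, where
$0<t<1$. The elements of $B_Y$ vanishing outside an interval $U$ form a convex set
$C_U$, and $P$ maps the $w^*$-closure of $C_U$ into $C_U$. If $V=\{0\}$, it follows
that $[\Delta_\R f(U)]\subseteq C_U$. Thus $\partial f(p)=\{0\}$ for all $p$, although
$f$ is an isometry. So the perturbations \eqref{Q} are needed here.

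On the other hand, $\|z\|=\|Pz\|+\|z-Pz\|$ for all $z\in Y^{**}$. Hence $\lambda=1$
even for $V=Y^*$. The same applies to every $L$-embedded space, in particular to
preduals of von Neumann algebras \cite[Ch.~IV]{HWW93}.
\end{example}

\section{\bf Chain rules}

For a function $g$ with finite dimensional range, $\partial g$ denotes the Jacobian
of Section 3 for that range, with $P$ the identity. By Proposition~\ref{Pold}, it is
given by \eqref{PZ}.

\begin{theorem}\label{Tchain}
Let $g$ be Lipschitz near $p\in X$ with values in $Z$, and let $f$ be Lipschitz near
$q=g(p)$ with values in $Y$.
\begin{enumerate}
\item[(a)] If $g$ is strictly differentiable at $p$, then
$\partial(f\circ g)(p)\subseteq\partial f(q)\circ Dg(p)$.
\item[(b)] If $\dim Z<\infty$, then $\partial(f\circ g)(p)$ lies in the pointwise
closure of $\co(\partial f(q)\circ\partial g(p))$.
\end{enumerate}
\end{theorem}

\begin{proof}
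Let $\K=\{Dg(p)\}$ in case (a) and $\K=\partial g(p)$ in case (b). Integrals of $g$
are taken in the completion $\widehat Z$. Fix a Lipschitz constant $\ell$ of $f$ near
$q$, a subspace $L\in\Lambda(X)$ and $\eps>0$.

There are $T_1,\dots,T_m\in\K|_L$ and a neighborhood $U_0$ of $p$ such that each
element of $\Delta_Lg(U_0)$ is within $\eps$ of some $T_j$. In case (a) this is
Lemma~\ref{Lav}(d). In case (b) it holds because the norm compact sets
$\Delta_Lg(U)$ decrease to $\K|_L$. Put $M:=T_1(L)+\dots+T_m(L)$.

Let $W$ be a small open ball centered at $q$, and let $U\subseteq U_0$ be a ball
centered at $p$ with $g(U)\subseteq W$. Extend $f$ by continuity to the corresponding
ball $\widehat W$ of $\widehat Z$. This does not change $\Delta_Mf(W)$, because
$D_\rho f(z)$ is continuous in $z$. We claim that $\Delta_L(f\circ g)(U)$ lies in the
compact convex set
\[
 \C:=\co\bigcup_{j=1}^m\big(\Delta_Mf(W)\circ T_j\big)+2c_L\ell\eps\,\mathbb B .
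\]

Let $\rho$ be a weight on $L$ with $x+\supp\rho\subseteq U$. For small $r>0$, the
function
\[
 \gamma(u):=\int_Lg(x+u+w)\eta_r(w)\,dw
\]
is smooth near $\supp\rho$, has values in $\widehat W$, and satisfies
$D\gamma(u)=D_{\eta_r}g(x+u)$. Given $u_0\in\supp\rho$, choose $j$ with
$\|D\gamma(u_0)-T_j\|\le\eps$, and put $a(u):=\gamma(u_0)+T_ju$. For small $u$,
\[
 \|f(\gamma(u_0+u))-f(a(u))\|\le2\ell\eps\|u\|.
\]
By \eqref{small} and Lemma~\ref{Lav}(b), $D_{\eta_t}(f\circ\gamma)(u_0)\in\C$ for small
$t$. For a test $\omega$, let $t\to0^+$ in \eqref{parts} at the Lebesgue points of
$(f\circ\gamma)_\omega$. This gives $(f\circ\gamma)_\omega\le\max_\C\omega$ a.e.\ on
$\supp\rho$. By \eqref{parts} and separation, $D_\rho(f\circ\gamma)(0)\in\C$. As
$r\to0^+$, the functions $\gamma$ tend to $g(x+\cdot)$ uniformly on $\supp\rho$. Hence
$D_\rho(f\circ g)(x)\in\C$, which proves the claim.

Apply Lemma~\ref{Lhull} to the claim, and then shrink $W$ using Lemma~\ref{Lclosed}.
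We obtain
\[
 \partial_L(f\circ g)(p)\subseteq
 \co\bigcup_{j=1}^m\big(\partial_Mf(q)\circ T_j\big)+2\lambda c_L\ell\eps\,\mathbb B .
\]
Here $\partial_Mf(q)=\partial f(q)|_M$, and $L$ and $\eps$ are arbitrary. Thus
$\partial(f\circ g)(p)$ lies in the pointwise closure of $\co(\partial f(q)\circ\K)$.
In case (a), the set $\partial f(q)\circ\K$ is convex, bounded and $\beta$-closed, so
both the hull and the closure can be dropped.
\end{proof}

\begin{theorem}\label{Tsum}
If $f_1,f_2$ are Lipschitz near $p$ and $t_1,t_2\in\R$, then
\[
 \partial(t_1f_1+t_2f_2)(p)\subseteq t_1\partial f_1(p)+t_2\partial f_2(p).
\]
\end{theorem}

\begin{proof}
Since $D_\rho f$ is linear in $f$, the inclusion holds for the compact convex sets
$\Delta_L(\cdot)(U)$. Lemmas \ref{Lhull} and \ref{Lclosed} carry it over to the
$L$-Jacobians. Theorem~\ref{Tbasic}(a) and \eqref{fin} finish the proof.
\end{proof}

For a smooth outer function we need its derivative to respect the projections. Let
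$(Y',P',V')$ be a second triple as in Section 2, with associated family $\P'$. We
call $S\in\L(Y,Y')$ {\it compatible} if $P'S^{**}=SP$ and $\P'\circ S^{**}=S\circ\P$.
If both triples are in the dual case, every $w^*$-continuous operator is compatible.

\begin{theorem}\label{Touter}
Let $f$ be Lipschitz near $p$. If the $Y'$-valued function $G$ is strictly Fr\'echet
differentiable at $f(p)$, with a compatible derivative $S$, then
$\partial(G\circ f)(p)=S\circ\partial f(p)$.
\end{theorem}

\begin{proof}
We have $\ell_{G\circ f-S\circ f}(p)=0$. By Theorems \ref{Tbasic}(b) and \ref{Tsum}, we
may therefore take $G=S$. Clearly,
$\Delta_L(S\circ f)(U)=S^{**}\circ\Delta_Lf(U)$. The map $A\mapsto SA$ commutes with
$\Lim$, so the proofs of Lemmas \ref{Lclosed} and \ref{Lhull} apply to it in place of
$A\mapsto AT$. They give $[S^{**}\circ\B]=S\circ[\B]$, then
$\partial_L(S\circ f)(p)=S\circ\partial_Lf(p)$, and also the $\beta$-closedness of
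$S\circ\partial f(p)$. Now use Theorem~\ref{Tbasic}(a) and \eqref{fin}.
\end{proof}

\section{\bf Continuous selections}

\begin{theorem}\label{Tsel}
Let $f_1,\dots,f_m$ be Lipschitz near $p$. Suppose that, near $p$, the function $f$ is
continuous and $f(x)\in\{f_1(x),\dots,f_m(x)\}$. Then $f$ is Lipschitz near $p$ and
\[
 \partial f(p)\subseteq\co\bigcup_{j=1}^m\partial f_j(p).
\]
\end{theorem}

\begin{proof}
Let $\ell$ be a common Lipschitz constant of the $f_j$ on a small ball $U$. By
continuity, $f$ can agree with $f_j$ arbitrarily near $x\in U$ only if $f(x)=f_j(x)$.
Hence $\|f(x')-f(x)\|\le\ell\|x'-x\|$ for $x'$ near $x$. As $U$ is convex, $f$ is
$\ell$-Lipschitz on $U$.

A real Lipschitz function of finitely many variables has derivative zero a.e.\ on its
zero set. Thus, on each coset of $L$, we have $f_\omega=(f_j)_\omega$ a.e.\ on the set
$\{f=f_j\}$. By \eqref{supp} and separation,
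$\Delta_Lf(U)\subseteq\co\bigcup_j\Delta_Lf_j(U)$. We conclude as in
Theorem~\ref{Tsum}.
\end{proof}

\section{\bf Characterization of the range spaces}

From now on $Y$ is an arbitrary Banach space. A {\it Jacobian with range $Y$} is any
rule that assigns a set $\partial f(p)\subseteq\L(X,Y)$ to each normed space $X$, each
point $p\in X$ and each germ at $p$ of a Lipschitz function $f$ into $Y$. We consider
the following properties.
\begin{enumerate}
\item[(J1)] $\partial f(p)$ is a nonempty convex subset of
$\lambda\ell_f(p)\mathbb B$, where $\lambda$ is a constant.
\item[(J2)] $\partial f(p)$ contains the G\^ateaux derivative when that exists, and
reduces to it when $f$ is strictly differentiable at $p$.
\item[(J3)] If $(x_i,A_i)$ is a net with $A_i\in\partial f(x_i)$, $x_i\to p$, and
$A_i\to A\in\L(X,Y)$ pointwise, then $A\in\partial f(p)$.
\item[(J4)] The two chain rules of Theorem~\ref{Tchain} hold.
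\item[(J5)] The mean-value inclusion \eqref{mv} holds with the norm closure.
\item[(J6)] The inclusions of Theorems \ref{Tsum} and \ref{Tsel} hold.
\end{enumerate}
A very special case of (J4) is the {\it affine chain rule}:
\begin{equation}\label{aff}
 \partial(f\circ g)(p)\subseteq\partial f(g(p))\circ Dg
 \qquad\text{for continuous affine }g .
\end{equation}

\begin{theorem}\label{Tmain}
For a Banach space $Y$, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] For some equivalent norm on $Y$, there is a contractive projection from
$Y^{**}$ onto $Y$.
\item[(ii)] There is a Jacobian with range $Y$ that satisfies {\rm(J1)--(J6)}.
\item[(iii)] There is a Jacobian with range $Y$ that has bounded values, satisfies
{\rm(J3)} and \eqref{aff}, and has $T\in\partial T(0)$ for all bounded linear
operators $T$.
\end{enumerate}
In this case, the Jacobian in {\rm(ii)} can be chosen $\beta$-compact-valued and
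$\beta$-upper semicontinuous.
\end{theorem}

The proof rests on a gluing lemma. Given a Jacobian, call $S\in\L(Z,Y)$
{\it admissible} if $S=AT$, where $T:Z\to X$ is a linear contraction and
$A\in\partial f(0)$ for some function $f$ with $f(0)=0$ and $\ell_f(0)\le1$.

\begin{lemma}\label{Lglue}
Let $\partial$ satisfy {\rm(J3)} and \eqref{aff}, and let $(S_i)_{i\in I}$ be a family
of admissible operators in $\L(Z,Y)$. Then there are a normed space $X\supseteq Z$
and a function $F:X\to Y$, with $F(0)=0$ and $\ell_F(0)\le1$, that have the following
property. If a net of members of the family converges pointwise on a subspace
$N\subseteq Z$ to $S\in\L(N,Y)$, then $S\in\partial F(0)|_N$. In particular, $S$ has an
admissible extension to $Z$.
\end{lemma}

\begin{proof}
Write $S_i=A_iT_i$, with $T_i:Z\to X_i$ and $A_i\in\partial f_i(0)$ as in the
definition. Below, $j=(i,n)$ runs over $I\times\N$. Let
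\[
 X:=Z\oplus\bigoplus_{j=(i,n)}(X_i\oplus\R)
\]
be the algebraic direct sum with the $\ell_1$-norm, and write its elements as
$\xi=(z,(x_j,t_j)_j)$. Let $p_j$ be the point whose only nonzero coordinate is
$t_j=1/n$. The operator $\pi_j\xi:=T_iz+x_j$ is a contraction with $\pi_jp_j=0$.

Choose $0<r_j\le1/(2n)$ such that $f_i$ is $(1+1/n)$-Lipschitz on $r_jB_{X_i}$. The
open balls $U_j$ with center $p_j$ and radius $r_j$ are pairwise disjoint. Put
$\theta_n(t):=\min\{1,n^{-1}\log^+(1/t)\}$, with $\theta_n(0):=1$, and
\[
 F_j(\xi):=\theta_n\big(\|\xi-p_j\|/r_j\big)\,f_i(\pi_j\xi)\quad(\xi\in U_j),
 \qquad F_j(\xi):=0\quad(\xi\notin U_j).
\]

We check that $F_j$ is $(1+1/n)^2$-Lipschitz. Let $\xi\in U_j$ and $\xi'\in X$ have
distances $d\le d'$ from $p_j$, and let $\theta\ge\theta'$ be the corresponding values
of the cutoff. Then
\[
 F_j(\xi)-F_j(\xi')=(\theta-\theta')f_i(\pi_j\xi)
   +\theta'\big(f_i(\pi_j\xi)-f_i(\pi_j\xi')\big),
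\]
where the last term is omitted if $\theta'=0$. We have
$\|f_i(\pi_j\xi)\|\le(1+1/n)d$ and, if $d>0$,
\[
 (\theta-\theta')d\le\frac dn\log\frac{d'}d\le\frac{\|\xi-\xi'\|}n .
\]
This gives the asserted constant.

Let $F:=\sum_jF_j$. Then $F(0)=0$. The open ball of radius $1/(2k)$ about $0$ meets
$U_j$ only if $n>k$. A segment joining two different balls $U_j$ contains a point
outside all of them. Hence $F$ is $(1+1/k)^2$-Lipschitz on that ball, and
$\ell_F(0)\le1$.

Let $E:=\{\xi\in X:z\in N\}$. Let $\iota_j:X_i\to E$ be the embedding as the coordinate
$x_j$, so that $\pi_j\iota_j$ is the identity. For $x$ near $0$ we have
$f_i(x)=F(p_j+\iota_jx)$. By \eqref{aff}, $A_i=B\iota_j$ for some
$B\in\partial(F|_E)(p_j)$. Near $p_j$ we have $F=f_i\circ\pi_j$, so \eqref{aff} also
gives $B=A'\pi_j|_E$ for some operator $A'$. Then $A'=B\iota_j=A_i$, and therefore
\begin{equation}\label{bump}
 A_i\pi_j|_E\in\partial(F|_E)(p_j).
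\end{equation}

Now let $i$ run through the given net and, independently, let $n\to\infty$. Then
$p_j\to0$. For fixed $\xi\in E$ and large $n$ we have $x_j=0$, so
$A_i\pi_j\xi=S_iz\to Sz$. By \eqref{bump} and (J3), the operator $\xi\mapsto Sz$ belongs
to $\partial(F|_E)(0)$. By \eqref{aff}, this set is contained in $\partial F(0)|_E$.
\end{proof}

We shall also use the principle of local reflexivity \cite{LR69}: for every
$G\in\Lambda(Y^{**})$ and $\eps>0$, there is $R_{G,\eps}\in\L(G,Y)$ of norm at most
$1+\eps$ that fixes each point of $G\cap Y$.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Properties (J1)--(J6) survive a renorming of $Y$, up to the value of $\lambda$. Hence
Sections 3--6, with $V=Y^*$, prove (i)$\Rightarrow$(ii) and the last assertion. The
implication (ii)$\Rightarrow$(iii) is trivial. Assume (iii).

{\it Step 1: a uniform bound.} Apply Lemma~\ref{Lglue}, with constant nets, to the
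family of all admissible operators $\R\to Y$. Since $\partial F(0)$ is bounded, their
norms have a finite bound $\kappa$. Admissibility is preserved by composition with a
contraction on the right. So every admissible operator has norm at most $\kappa$.

{\it Step 2: admissible sets.} Call a nonempty bounded set $C\subseteq Y$ admissible if
the operator $q_C:\ell_1(C)\to Y$, defined on the unit vectors by $q_Ce_y=y$, is
admissible. Such a set lies in $\kappa B_Y$. Any choice of images of norm at most one
for the unit vectors defines a contraction on $\ell_1(\Gamma)$. This yields two facts.
\begin{enumerate}
\item[(A)] If $S\in\L(Z,Y)$ is admissible, then so is every nonempty subset of $S(B_Z)$.
\item[(B)] An operator in $\L(\ell_1(\Gamma),Y)$ that maps all unit vectors $e_\gamma$
into one admissible set is admissible.
\end{enumerate}
Since the identity of $Y$ is admissible, (A) shows that $B_Y$ is admissible.

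Next, let $C$ be the closure of the union of a nonempty chain of admissible sets
containing $0$. We show that $C$ is admissible. For a finite set $H\subseteq C$ and
$\eps>0$, one member of the chain contains points $y'$ with $\|y'-y\|<\eps$ for all
$y\in H$. Send $e_y$ to $y'$ if $y\in H$, and to $0$ otherwise. By (B), this defines an
admissible operator on $\ell_1(C)$. These operators form a bounded net that converges
pointwise to $q_C$. By Lemma~\ref{Lglue}, $q_C$ is admissible.

{\it Step 3: the norm.} By Step 2 and Zorn's lemma, there is a maximal set $C$ among
the absolutely convex admissible sets containing $B_Y$. Its closure is admissible by
Step 2, so $C$ is closed. Thus $C$ is the closed unit ball of a norm $|\cdot|$ with
\begin{equation}\label{norm}
 |y|\le\|y\|\le\kappa|y|\qquad(y\in Y).
\end{equation}

{\it Step 4: the projection.} Let $\widetilde C$ be the closed unit ball of the bidual
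of $(Y,|\cdot|)$. Put $Z:=\ell_1(\widetilde C)$, and define $q:Z\to Y^{**}$ by $qe_w=w$.
Let $Z_0$ be the space of finitely supported vectors in $Z$, and let
\[
 N:=\{z\in Z_0: qz\in Y\}.
\]
Choose the operators $R_{G,\eps}$ for the norm $|\cdot|$, and define
$S_{G,\eps}\in\L(Z,Y)$ by
\[
 S_{G,\eps}e_w:=\begin{cases}(1+\eps)^{-1}R_{G,\eps}w,& w\in\widetilde C\cap G,\\
 0,& w\in\widetilde C\setminus G.\end{cases}
\]
These values lie in $C$, so $S_{G,\eps}$ is admissible by (B). If $z\in N$ and $G$
contains the support of $z$, then $S_{G,\eps}z=(1+\eps)^{-1}qz$. Thus the net
$(S_{G,\eps})$ converges to $q$ pointwise on $N$. By Lemma~\ref{Lglue}, $q|_N$ has an
admissible extension $S\in\L(Z,Y)$.

The operator $S$ vanishes on $Z_0\cap\ker q$, and $q(Z_0)=Y^{**}$. Hence
\[
 P(qz):=Sz\qquad(z\in Z_0)
\]
defines a linear map $P:Y^{**}\to Y$, which is the identity on $Y$. The set
$P(\widetilde C)=\{Se_w:w\in\widetilde C\}$ is absolutely convex, contains $C$, and is
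admissible by (A). By maximality, $P(\widetilde C)=C$. So $P$ is contractive for
$|\cdot|$, and (i) holds.
\end{proof}

We now vary the requirements. The following consequence of (J2) and (J3) is the
property on which Clarke's definition is based.
\begin{enumerate}
\item[(J3$'$)] If $f$ is G\^ateaux differentiable at the points of a net $x_i\to p$, and
$Df(x_i)\to A\in\L(X,Y)$ pointwise, then $A\in\partial f(p)$.
\end{enumerate}

\begin{theorem}\label{Tweak}
For a Banach space $Y$, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $Y$ is complemented in $Y^{**}$.
\item[(ii)] There is a Jacobian with range $Y$ that satisfies {\rm(J1)--(J6)} with
{\rm(J3$'$)} in place of {\rm(J3)}.
\item[(iii)] There is a Jacobian with range $Y$ that satisfies {\rm(J3$'$)} and
\eqref{aff}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P:Y^{**}\to Y$ be a bounded projection, and define $\P$ by \eqref{Q} with $V=Y^*$.
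Regard $f$ as a function into the dual of $Y^*$, and let
$\widehat\partial f(p)\subseteq\L(X,Y^{**})$ be its Jacobian from Section 3 in the dual
case. Put
\[
 \partial f(p):=\co\big(\P\circ\widehat\partial f(p)\big).
\]
The members of $\P$ are linear, uniformly bounded, and fix $Y$. Therefore (J1), (J2),
(J3$'$), (J4) and (J6) pass from $\widehat\partial$ to $\partial$. By \eqref{Qv}, so does
\eqref{pre} for all $v\in Y^*$, and this gives (J5). Thus (i) implies (ii), which
trivially implies (iii).

Assume (iii). Carry out the construction of Lemma~\ref{Lglue} for a family of linear
contractions $S_i$, taking $X_i=Z$, $T_i$ the identity, and $f_i=A_i=S_i$. Then
$A_i\pi_j|_E$ is the derivative of $F|_E$ at $p_j$, so (J3$'$) can be used instead of
\eqref{bump} and (J3). Hence a pointwise limit on $N$ of contractions $Z\to Y$ always
extends to a bounded operator on $Z$. The construction in Step 4, with $C=B_Y$, now
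gives a projection $P:Y^{**}\to Y$ with $\|P\|\le\|S\|$.
\end{proof}

\begin{theorem}\label{Tdual}
A Banach space $Y$ is isomorphic to a dual space if and only if there are a Hausdorff
locally convex topology $\tau$ on $Y$ and a Jacobian with range $Y$ that satisfies
{\rm(J1)--(J6)} and whose values are compact for pointwise $\tau$-convergence.
\end{theorem}

\begin{proof}
If $Y$ is a dual space, apply Sections 3--6 with $P$ the restriction to the predual and
with $V=Y^*$. The topology $\beta$ depends only on $P$, so we can take $\tau=w^*$.

Conversely, apply Lemma~\ref{Lglue} to all contractions $\R\to Y$. We obtain a function
$F$ and a vector $e$ such that $K:=\partial F(0)e$ contains $B_Y$. This set is bounded,
convex and $\tau$-compact. Hence $K\cap(-K)$ is $\tau$-compact and is the closed unit
ball of an equivalent norm. By the Dixmier--Ng theorem \cite{Ng71}, a normed space whose
closed unit ball is compact in a Hausdorff locally convex topology is a dual space.
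\end{proof}

\begin{example}
The spaces $c_0$ and $C[0,1]$ are not complemented in their biduals. By
Theorem~\ref{Tweak}, no Jacobian with either range satisfies even (J3$'$) and
\eqref{aff}. The same is true for the separable $\mathcal L_\infty$-spaces with the
Radon--Nikod\'ym property constructed in \cite{BD80}. Indeed, their biduals are
injective, and no separable infinite dimensional space is injective. So the
Radon--Nikod\'ym property is neither necessary nor sufficient for the existence of a
generalized Jacobian.
\end{example}

\begin{remark}
The proof of Theorem~\ref{Tmain} is quantitative. Under (J1), one can take
$\kappa=\lambda$ in \eqref{norm}. Conversely, suppose that a norm satisfying
\eqref{norm} admits a contractive projection. Then the choice $V=\{0\}$ gives all
properties except (J5) with $\lambda=\kappa$, so without (J5) the possible constants
are determined exactly. The choice $V=Y^*$ gives all properties with
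$\lambda=3\kappa$. We do not know whether the factor $3$ is optimal.
\end{remark}

\end{document}
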